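\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\on}{^{\otimes n}}
\newcommand{\KL}[2]{D(#1\Vert #2)}

\begin{document}

\title{More Than a Duet---The Band Model for Multiple Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fixed-point characterization of least favorable distributions for two density bands, due to Fau\ss{} and Zoubir \cite{FZ16}, is extended to any number of hypotheses. First, a necessary and sufficient condition is given for a tuple of distributions to be least favorable for all sample sizes and error weights. With three or more hypotheses, such a tuple need not exist. It is then shown that disjoint bands at finite Kullback--Leibler distance always contain finitely many solutions of the binary fixed-point equations whose mixtures are asymptotically least favorable. This expresses the minimax risk in terms of binary risks, up to a factor that tends to one uniformly in the weights. The asymptotic qualification is unavoidable: for certain bands, no finite set is exactly least favorable at any sample size. Finally, the minimax symbol error probability of amplitude modulation in contaminated Gaussian noise is determined, including its leading constant.
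\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{minimax} robust test controls its error probabilities when each hypothesis specifies only a set of distributions. For two hypotheses, the design of such a test can often be reduced to finding one \emph{least favorable} pair, whose likelihood ratio test is optimal for every sample size and every weighting of the errors. Huber found such pairs for contamination neighborhoods \cite{Huber65}, and Huber and Strassen for 2-alternating capacities \cite{HS73}.

In Kassam's band model \cite{Kassam81}, each density is confined between a lower and an upper bound. Fau\ss{} and Zoubir \cite[Theorem~4]{FZ16} condensed Kassam's solution into two fixed-point equations, which say that each least favorable density is obtained by scaling and clipping. They later gave necessary and sufficient conditions for minimizing a given convex functional over several bands \cite{FZ18}. G\"ul \cite{Gul26} recently derived the binary solution from an asymptotic criterion.

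Less is known for $M\geq3$ hypotheses. The survey \cite{FZP21} explains why the binary approach does not carry over and turns to sequential tests instead; see also \cite{FZP20}. Buja \cite{Buja} gave an abstract criterion for simultaneously least favorable experiments and an existence result for contaminated classification problems. It is well known that the closest pair of hypotheses determines the error exponent \cite{LJ97}; for sharper results on simple hypotheses, see \cite{CL26}. For convex hypotheses, Goldenshluger, Juditsky and Nemirovski \cite{GJN15} combine pairwise tests into nearly optimal multiple tests. These results do not determine the leading term of the minimax risk for $M$ bands. The difficulty is that a hypothesis has several competitors, and its worst distribution depends on the competitor.

We make three contributions. Theorem~\ref{th:exact} characterizes the least favorable tuples for every $M$. For $M=2$, it adds a converse to \cite[Theorem~4]{FZ16}, as well as a side condition that is needed when the lower bounds vanish. Theorem~\ref{th:main}, the main result, extends the existence statement to all $M$: a fixed finite set of solutions of the binary equations yields the minimax risk up to a factor $1+o(1)$, uniformly in the error weights. Theorem~\ref{th:no} shows that no finite set can remove this factor in general.

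Section~\ref{sec:fund} formulates the problem. Least favorable tuples and mixtures are treated in Sections~\ref{sec:tuples} and~\ref{sec:mix}. The resulting test is described in Section~\ref{sec:test}, and Section~\ref{sec:example} contains the example. Auxiliary results are proved in the appendices.

\emph{Notation}: A distribution $P$ has density $p$ with respect to a $\sigma$-finite measure $\mu$ on $(\Omega,\mathcal F)$, and $p\on$ is its $n$-fold product. Unless indicated otherwise, integrals are taken with respect to $\mu$ or $\mu\on$, and relations between functions hold almost everywhere. We write $D$ for the Kullback--Leibler divergence and $a_+=\max\{a,0\}$.

\section{Fundamentals of Minimax Tests for Several Bands}
\label{sec:fund}

For $i=1,\ldots,M$, consider the bands
\[
 \cP_i=\{P: p_i'\leq p\leq p_i''\},\qquad 0\leq p_i'\leq p_i''\leq\infty,\qquad \int p_i'\leq1\leq\int p_i'',
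\]
and let $[g]_i=\min\{p_i'',\max\{g,p_i'\}\}$. Under $\mathcal H_i$, the law of the $n$ observations belongs to $\cP_i^n$, the set of products of $n$ members of $\cP_i$. A randomized test $\delta=(\delta_1,\ldots,\delta_M)$ decides for $\mathcal H_i$ with probability $\delta_i$. Given weights $\lambda\in(0,\infty)^M$, the minimax risk is
\[
 R_n(\lambda)=\min_\delta\sum_i\lambda_i\sup_{\mathbb P\in\cP_i^n}E_{\mathbb P}[1-\delta_i].
\]
We write $R_n^{\rm iid}$ if only the laws $P\on$ with $P\in\cP_i$ are admitted, and $R_n^V$ if $P$ is further restricted to a set $V_i\subset\cP_i$. Thus $R_n^V\leq R_n^{\rm iid}\leq R_n$.

A \emph{mixture} for $\mathcal H_i$ is a finite nonnegative combination $m_i$ of densities from $\cP_i^n$. Its \emph{mass} is $\int m_i$. The tests form a convex, weak$^*$ compact set on which error probabilities are affine and continuous. The minimax theorem \cite{Fan53} therefore gives
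\begin{equation}\label{eq:minimax}
 R_n(\lambda)=\sup B(m_1,\ldots,m_M),\qquad B(m_1,\ldots,m_M)=\int\Big(\sum_im_i-\max_im_i\Big),
\end{equation}
where $m_i$ ranges over the mixtures of mass $\lambda_i$. The same holds when the sets $\cP_i^n$ are replaced by subsets. Bonferroni's inequalities, applied to the intervals $[0,m_i]$, show that the Bayes risk $B$ satisfies
\begin{equation}\label{eq:bonf}
 0\leq\sum_{i<j}\int\min\{m_i,m_j\}-B(m_1,\ldots,m_M)\leq\sum_{i<j<k}\int\min\{m_i,m_j,m_k\}.
\end{equation}
A tuple $(Q_1,\ldots,Q_M)\in\prod_i\cP_i$ is called \emph{least favorable} if $R_n(\lambda)=B(\lambda_1q_1\on,\ldots,\lambda_Mq_M\on)$ for all $n$ and $\lambda$.

\section{Least Favorable Distributions}
\label{sec:tuples}

\subsection{An Implicit Characterization}

For $i\ne j$, we call $(Q_i,Q_j)\in\cP_i\times\cP_j$ a \emph{fixed-point pair}, written $Q_i\sim Q_j$, if there are $c_{ij},c_{ji}\in[0,1]$ such that
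\begin{equation}\label{eq:fp}
 q_i=[c_{ij}(q_i+q_j)]_i,\qquad q_j=[c_{ji}(q_i+q_j)]_j,
\end{equation}
and
\begin{equation}\label{eq:side}
 c_{ij}+c_{ji}\leq1\qquad\text{or}\qquad q_i+q_j>0\ \text{ on }\{p_i''>0,\ p_j''>0\}.
\end{equation}
The equations \eqref{eq:fp} are those of \cite[Theorem~4]{FZ16} with $\alpha=1$.

\begin{theorem}\label{th:exact}
Any two bands have a fixed-point pair. For $M\geq2$ and $Q_i\in\cP_i$, the following are equivalent:
\begin{enumerate}
\item[(a)] $(Q_1,\ldots,Q_M)$ is least favorable;
\item[(b)] it maximizes $B(\lambda_1p_1,\ldots,\lambda_Mp_M)$ over $\prod_i\cP_i$ for all $\lambda$;
\item[(c)] $Q_i\sim Q_j$ for all $i\neq j$.
\end{enumerate}
\end{theorem}

By \eqref{eq:minimax}, (a) implies (b). Existence and the implication from (b) to (c) are shown in Appendix~\ref{ap:exact}. Here we prove that (c) implies (a).

Put $t_{ij}=q_i/(q_i+q_j)$. Where $q_i+q_j=0$, put $t_{ij}=1$ if $p_j''=0<p_i''$, put $t_{ij}=0$ if $p_i''=0<p_j''$, and put $t_{ij}=(1+c_{ij}-c_{ji})/2$ otherwise. Then $t_{ij}+t_{ji}=1$, and \eqref{eq:fp} and \eqref{eq:side} give
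\begin{equation}\label{eq:sign}
 t_{ij}\geq c_{ij}\ \text{ on }\{q_i<p_i''\},\qquad t_{ij}\leq c_{ij}\ \text{ on }\{q_i>p_i'\}.
\end{equation}
Say that $i$ beats $j$ if $\lambda_i\prod_kt_{ij}(x_k)>\lambda_j\prod_kt_{ji}(x_k)$, with ties going to the smaller index. Decide for the index that beats all others, and arbitrarily if there is none.

For $P\in\cP_i$, take a maximal coupling $(X,X^*)$ of $P$ and $Q_i$. Either $X=X^*$, or $X\in\{p>q_i\}$ and $X^*\in\{p<q_i\}$. By \eqref{eq:sign}, $t_{ij}(X)\geq t_{ij}(X^*)$ for all $j$ simultaneously. Coupling each observation in this way shows that the probability that $i$ beats all others is minimized over $\cP_i^n$ by $Q_i\on$. Under $Q_i\on$, this event occurs precisely when $i$ is the smallest index maximizing $\lambda_jq_j\on$. The worst-case risk of the test is thus at most $B(\lambda_1q_1\on,\ldots,\lambda_Mq_M\on)$, and (a) follows from \eqref{eq:minimax}. \hfill$\square$

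\subsection{Discussion}

Condition \eqref{eq:side} is automatic for positive lower bounds, but it cannot be omitted in general. On three points, take zero lower bounds, $p_1''=(0.6,0.4,0.1)$ and $p_2''=(0.4,0.6,0.1)$. The densities $(0.6,0.4,0)$ and $(0.4,0.6,0)$ solve \eqref{eq:fp} with $c_{12}=c_{21}=1$. Their Bayes risk for unit weights is $0.8$, whereas $(0.5,0.4,0.1)$ and $(0.4,0.5,0.1)$ give $0.9$.

Condition (c) can hold for any $M$. Let $\Omega=\{1,\ldots,M\}$, and let $\cP_i$ be given by $p(x)\leq\beta$ for $x\ne i$, where $0<\beta<1/M$. The rows of the symmetric channel with crossover probabilities $\beta$ satisfy (c), with $c_{ij}=q_i(i)/(q_i(i)+\beta)$. However, (c) asks one distribution to be the worst against all competitors, and this fails for models as simple as the one in Section~\ref{sec:example}.

\section{Least Favorable Mixtures}
\label{sec:mix}

\subsection{The Main Result}

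For each two bands, fix a fixed-point pair $(Q_{ij},Q_{ji})\in\cP_i\times\cP_j$. From now on, $c_{ij}$ and $t_{ij}$ refer to this pair. By Theorem~\ref{th:exact},
\[
 L_n^{ij}(a,b)=\int\min\{a\,q_{ij}\on,\,b\,q_{ji}\on\}
\]
is the binary minimax risk. It is therefore the same for all fixed-point pairs of these bands, and
\begin{equation}\label{eq:binary}
 \int\min\{m_i,m_j\}\leq L_n^{ij}(a,b)
\end{equation}
for all mixtures of masses at most $a$ and $b$. Our only assumption is
\begin{equation}\label{eq:A}
 0<D_{ij}:=\KL{Q_{ij}}{Q_{ji}}<\infty\qquad\text{for all }i\ne j.
\end{equation}
Since $D_{ij}$ is the smallest divergence between the two bands (Appendix~\ref{ap:exact}), this says that the bands are disjoint and at finite Kullback--Leibler distance.

Given finite sets $V_i\subset\cP_i$ with union $V$, define the finite-dimensional concave program
\begin{equation}\label{eq:W}
 W_n(\lambda)=\max\bigg\{\sum_{i<j}\ \sum_{\substack{u\in V_i,\ v\in V_j\\ u\sim v}}L_n^{ij}(w_u,w_v)\ :\ w\geq0,\ \sum_{u\in V_i}w_u=\lambda_i\text{ for all }i\bigg\}.
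\end{equation}
Each hypothesis divides its weight among finitely many distributions, and each fixed-point pair contributes its binary risk.

Following the terminology of \cite{FZ16}, call the pair $i,j$ \emph{censored} if $c_{ij}+c_{ji}=1$ and $0<c_{ij}<1$. Disjoint contamination neighborhoods, for example, are not censored: for $p_i''=p_j''=\infty$, censoring and \eqref{eq:sign} would make $t_{ij}$ constant.

\begin{theorem}\label{th:main}
Assume \eqref{eq:A}. There are finite sets $V_i\subset\cP_i$ and a sequence $\varepsilon_n\to0$ such that, for all $n$ and all $\lambda\in(0,\infty)^M$,
\begin{equation}\label{eq:main}
 (1-\varepsilon_n)W_n(\lambda)\leq R_n^V(\lambda)\leq R_n^{\rm iid}(\lambda)\leq R_n(\lambda)\leq(1+\varepsilon_n)W_n(\lambda).
\end{equation}
Every element of $V$ belongs to a fixed-point pair, and $|V|$ is bounded in terms of $M$ alone. If no pair is censored, then $V_i=\{Q_{ij}:j\ne i\}$, and for each fixed $\lambda$ the relative errors in \eqref{eq:main} are exponentially small in $n$.
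\end{theorem}

The proof uses four lemmas, all of which assume \eqref{eq:A}. They are proved in Appendices~\ref{ap:stab}--\ref{ap:overlap}. The first describes all fixed-point pairs. For a censored pair, put $S_{ij}=\{t_{ij}=c_{ij}\}$ and $\kappa_{ij}=c_{ji}/c_{ij}$. Otherwise, put $S_{ij}=\emptyset$ and $\kappa_{ij}=1$. For $(P_i,P_j)\in\cP_i\times\cP_j$, and with $0/0=0$, let
\[
 H(P_i,P_j)=\int\frac{p_ip_j}{p_i+p_j},\qquad
 \Delta(P_i,P_j)=\int_{S_{ij}^c}\big(|p_i-q_{ij}|+|p_j-q_{ji}|\big)+\int_{S_{ij}}|p_j-\kappa_{ij}p_i|.
\]

\begin{lemma}\label{lm:stab}
We have $P_i\sim P_j$ if and only if $\Delta(P_i,P_j)=0$. If $H(P_i,P_j)\to H(Q_{ij},Q_{ji})$ along a sequence, then $\Delta(P_i,P_j)\to0$.
\end{lemma}

In particular, a distribution has at most one partner in each other band. Censored bands can have a continuum of fixed-point pairs, and the second lemma reduces these to a finite set.

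Let $\cA$ be a finite measurable partition such that each $S_{ij}$ is a union of cells. The \emph{profile} of $P$ is the vector $(P(A))_{A\in\cA}$. The profile of a product is the average of the profiles of its factors. Profiles under $\mathcal H_i$ lie in the polytope
\[
 K_i=\Big\{\xi\in\mathbb R^{\cA}:\ \sum_A\xi(A)=1,\ \int_Ap_i'\leq\xi(A)\leq\int_Ap_i''\ \text{ for all }A\Big\}.
\]
Let $\Gamma_{ij}$ be the set of $(\xi,\zeta)\in K_i\times K_j$ such that
\begin{equation}\label{eq:Gamma}
 \zeta(A)=\kappa_{ij}\xi(A)\ \text{ if }A\subset S_{ij},\qquad
 \xi(A)=Q_{ij}(A),\ \ \zeta(A)=Q_{ji}(A)\ \text{ otherwise}.
\end{equation}
It is the graph of an affine bijection between nonempty compact subsets of $K_i$ and $K_j$.

\begin{lemma}\label{lm:finite}
The partition $\cA$ can be chosen such that distinct $Q_{ij}$ have distinct profiles and the following holds. There are sets $V_i\supset\{Q_{ij}:j\ne i\}$ of members of fixed-point pairs, with $V_i\subset\cP_i$ and $|V_i|$ bounded in terms of $M$, and Borel maps $h_i\colon K_i\to V_i$ with $h_i(\xi)\sim h_j(\zeta)$ for all $(\xi,\zeta)\in\Gamma_{ij}$.
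\end{lemma}

These are the sets in Theorem~\ref{th:main}. The remaining lemmas show that all overlaps not counted in \eqref{eq:W} are negligible. Put $\rho_n(\lambda)=\max_{i<j}L_n^{ij}(\lambda_i,\lambda_j)$, and note that $0<\rho_n\leq W_n$.

\begin{lemma}\label{lm:pair}
Let $C\subset K_i$ and $\tilde C\subset K_j$ be compact, with $C\times\tilde C$ disjoint from $\Gamma_{ij}$. Let $\lambda$ depend on $n$, and suppose that $n^{-1}\log(\lambda_j/\lambda_i)\to\tau\in[-D_{ji},D_{ij}]$ along a sequence $n\to\infty$. Then there is $\gamma>0$ such that, for large $n$ in this sequence,
\[
 \int\min\{m_i,m_j\}\leq e^{-\gamma n}L_n^{ij}(\lambda_i,\lambda_j)
\]
for all mixtures of masses at most $\lambda_i,\lambda_j$ whose components have profiles in $C,\tilde C$, respectively.
\end{lemma}

\begin{lemma}\label{lm:triple}
Let $i,j,k$ be distinct, and fix $P_l\in\cP_l$ for $l=i,j,k$. Then
\[
 \frac1{\rho_n(\lambda)}\int\min\{\lambda_ip_i\on,\lambda_jp_j\on,\lambda_kp_k\on\}\to0
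\]
uniformly in $\lambda$. For fixed $\lambda$, the convergence is exponential.
\end{lemma}

We also need a covering inequality. Let $a=\sum_ka_k$ and $b=\sum_lb_l$ be finite sums of nonnegative terms. If a family of rectangles $I\times J$ covers all index pairs $(k,l)$, then
\begin{equation}\label{eq:cover}
 \min\{a,b\}=\sum_{k,l}\frac{a_kb_l}{\max\{a,b\}}\leq\sum_{I\times J}\min\Big\{\sum_{k\in I}a_k,\sum_{l\in J}b_l\Big\}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}}

\emph{Lower bound.} Take an optimal $w$ in \eqref{eq:W} and let $m_i=\sum_{P\in V_i}w_Pp\on$. The fixed-point pairs in $V_i\times V_j$ form a matching, so $\sum_{i<j}\int\min\{m_i,m_j\}\geq W_n$. The right side of \eqref{eq:bonf} is at most a sum of $|V|^3$ integrals of the kind in Lemma~\ref{lm:triple}. Hence $R_n^V\geq W_n-o(\rho_n)$ uniformly in $\lambda$, with an exponentially small relative error for fixed $\lambda$.

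\emph{Upper bound.} By \eqref{eq:minimax}, \eqref{eq:bonf} and \eqref{eq:binary}, $R_n\leq\binom M2W_n$. It suffices to show that every sequence of pairs $(n,\lambda)$ with $n\to\infty$ has a subsequence on which $\limsup R_n/W_n\leq1$. Scale $\lambda$ so that $\rho_n=1$, and choose mixtures $m_i$ attaining \eqref{eq:minimax} within $1/n$. Let $\nu_i^n$ be the law of the profile of a component of $m_i$, drawn according to the normalized weights. Passing to a subsequence, assume that $\nu_i^n\to\nu_i$ weakly and that
\[
 n^{-1}\log(\lambda_j/\lambda_i)\to\tau_{ij}\in[-\infty,\infty].
\]

Let $I$ be the set of indices $i$ with $\tau_{ij}>D_{ij}$ for some $j=j(i)$. Removing these hypotheses from the maximum in $B$ and using \eqref{eq:bonf} gives
\begin{equation}\label{eq:split}
 R_n\leq\sum_{i\in I}\lambda_i+\sum_{i<j;\ i,j\notin I}\int\min\{m_i,m_j\}+\frac1n.
\end{equation}
Let $\pi_i$ be the point mass at $Q_{i,j(i)}$ if $i\in I$, and the image of $\nu_i$ under $h_i$ otherwise. Fix $\eta>0$ and put $w_u=\lambda_i(\pi_i(u)+3\eta)$ for $u\in V_i$. By monotonicity and homogeneity, the objective in \eqref{eq:W}, evaluated at this $w$, is at most $(1+3\eta|V|)W_n$. We bound the terms of \eqref{eq:split} by disjoint groups of terms of this objective.

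\emph{Case 1:} $i\in I$. For $j=j(i)$, the law of large numbers gives
\[
 \frac{L_n^{ij}(\lambda_i,3\eta\lambda_j)}{\lambda_i}=E_{Q_{ij}\on}\min\bigg\{1,\frac{3\eta\lambda_jq_{ji}\on}{\lambda_iq_{ij}\on}\bigg\}\to1.
\]
The same limit with $3\eta$ replaced by one shows that $\lambda_i\leq1+o(1)$. Thus the term of the pair $(Q_{ij},Q_{ji})$ is at least $\lambda_i-o(1)$. Different $i\in I$ use different terms, since $\tau_{ij}=-\tau_{ji}$.

\emph{Case 2:} $i,j\notin I$. Then $\tau_{ij}\in[-D_{ji},D_{ij}]$. Write $\Gamma_{ij}$ as the graph of $\phi\colon X\to\tilde X$. By Lemma~\ref{lm:finite}, $X$ is partitioned by the Borel sets
\[
 X_e=\{\xi\in X:h_i(\xi)=u,\ h_j(\phi(\xi))=v\},
\]
where $e=(u,v)$ runs through the fixed-point pairs in $V_i\times V_j$. By inner regularity, there are compact $C_e\subset X_e$ with
\[
 \nu_i\Big(X\setminus\bigcup_eC_e\Big)<\eta,\qquad\nu_j\Big(\tilde X\setminus\bigcup_e\phi(C_e)\Big)<\eta.
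\]
Let $U_e$ be the closed $r$-neighborhood of $C_e$ in $K_i$, let $U_0$ consist of the points at distance at least $r$ from $X$, and let $U_*$ be the closure of the rest of $K_i$. Define $\tilde U_e,\tilde U_0,\tilde U_*\subset K_j$ in the same way from $\phi(C_e)$ and $\tilde X$. For sufficiently small $r>0$, the compact rectangles
\begin{equation}\label{eq:rect}
 U_0\times K_j,\qquad K_i\times\tilde U_0,\qquad U_e\times\tilde U_f\quad(e\ne f)
\end{equation}
miss $\Gamma_{ij}$. For small $r$ we also have $\nu_i(U_e)<\nu_i(C_e)+\eta\leq\pi_i(u)+\eta$ and $\nu_i(U_*)<2\eta$. Weak convergence then gives $\lambda_i\nu_i^n(U_e\cup U_*)\leq w_u$ for large $n$, and likewise $\lambda_j\nu_j^n(\tilde U_e\cup\tilde U_*)\leq w_v$.

The rectangles \eqref{eq:rect} and $(U_e\cup U_*)\times(\tilde U_e\cup\tilde U_*)$ cover $K_i\times K_j$. Apply \eqref{eq:cover} to the components of $m_i$ and $m_j$, using Lemma~\ref{lm:pair} for the former rectangles and \eqref{eq:binary} for the latter. This yields
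\[
 \int\min\{m_i,m_j\}\leq\sum_{e=(u,v)}L_n^{ij}(w_u,w_v)+o(1).
\]

Together, the two cases give $R_n\leq(1+3\eta|V|)W_n+o(1)$. Since $W_n\geq1$ and $\eta$ is arbitrary, \eqref{eq:main} follows. Without censoring, fixed-point pairs are unique by Lemma~\ref{lm:stab}, so $V_i=\{Q_{ij}:j\ne i\}$. The exponential upper bound for this case is proved in Section~\ref{sec:test}. \hfill$\square$

\subsection{Discussion}

For each fixed-point pair $u\sim v$ in $V$, let $(\alpha_{uv},\alpha_{vu})$ be the error probabilities, under $u$ and under $v$, of a test between $u\on$ and $v\on$. The minimax theorem turns \eqref{eq:W} into
\begin{equation}\label{eq:dual}
 W_n(\lambda)=\min_\alpha\sum_i\lambda_ie_i(\alpha),\qquad e_i(\alpha)=\max_{u\in V_i}\sum_{v\sim u}\alpha_{uv}.
\end{equation}
Thus the errors against several competitors add up only if the \emph{same} distribution is least favorable against all of them.

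Uniformity in $\lambda$ gives the entire tradeoff between the errors, including the Neyman--Pearson regime. Let $\mathcal R_n$ be the set of vectors that dominate the worst-case error probabilities of some test, and let $\mathcal W_n$ be the set of vectors that dominate some $e(\alpha)$.

\begin{corollary}
Under \eqref{eq:A}, $(1+\varepsilon_n)\mathcal W_n\subset\mathcal R_n\subset(1-\varepsilon_n)\mathcal W_n$ whenever $\varepsilon_n<1$.
\end{corollary}

Indeed, both sets are closed, convex and closed under increasing coordinates. The minima of $\langle\lambda,\cdot\rangle$ over them are $R_n(\lambda)$ and $W_n(\lambda)$, so the claim follows from \eqref{eq:main} by separation.

Assumption \eqref{eq:A} cannot simply be dropped. If $\cP_i$ consists of the uniform distribution on $\{0,i\}$, unit weights give $R_n=(M-1)2^{-n}$ but $W_n=\binom M22^{-n}$. We also note that the proof gives no rate for the uniform error $\varepsilon_n$.

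For $M=2$, the sets $V_i=\{Q_{ij}\}$ give $R_n^V=R_n$ exactly. One might hope that a larger finite set achieves this for $M\geq3$, at least for large $n$. It does not, even if the set may depend on $n$.

\begin{theorem}\label{th:no}
There are three bands satisfying \eqref{eq:A} such that, for every $n\geq1$ and all nonempty finite sets $V_i\subset\cP_i$, some $\lambda$ satisfies $R_n^V(\lambda)<R_n^{\rm iid}(\lambda)$.
\end{theorem}

The proof is in Appendix~\ref{ap:no}.

\section{The Resulting Robust Test}
\label{sec:test}

Suppose that no pair is censored, and fix $\lambda$. As in \cite{GJN15}, we compare the hypotheses in pairs. To attain the leading constant, each comparison includes a veto.

Choose $r>0$ smaller than half the distance between any two distinct profiles of the $Q_{ij}$. Let $F_{ij}\subset K_i$ consist of the points at distance at least $r$ from the profile of $Q_{ij}$. Since $\Gamma_{ij}$ is a single point, $F_{ij}\times K_j$ misses it. By Lemma~\ref{lm:pair} with $\tau=0$ and by \eqref{eq:minimax}, there is a test between $\cP_j^n$ and the members of $\cP_i^n$ with profile in $F_{ij}$ whose error probabilities are at most $\beta_n=O(e^{-\gamma n}\rho_n)$. Say that $i$ \emph{vetoes} $j$ if this test decides for $\mathcal H_i$. If there are no such members, $i$ never vetoes $j$. The procedure is as follows:
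\begin{enumerate}
\item Solve \eqref{eq:dual}. By the Neyman--Pearson lemma, the optimal errors $(\alpha_{ij},\alpha_{ji})$ can be realized by randomized likelihood ratio tests between $Q_{ij}\on$ and $Q_{ji}\on$, written in terms of $t_{ij}$ as in Section~\ref{sec:tuples}.
\item If exactly one of $i,j$ vetoes the other, it wins their comparison. Otherwise, the likelihood ratio test determines the winner.
\item Decide for the hypothesis that wins all its comparisons, and arbitrarily if there is none.
\end{enumerate}

Let the true law lie in $\cP_i^n$ and have profile $\xi$. If $\xi\in F_{ij}$, then $i$ loses to $j$ with probability at most $2\beta_n$. Otherwise, the coupling in Section~\ref{sec:tuples} bounds this probability by $\alpha_{ij}+\beta_n$. By the choice of $r$, all $j$ with $\xi\notin F_{ij}$ have the same $Q_{ij}$. The error probability under $\mathcal H_i$ is therefore at most $e_i(\alpha)+2M\beta_n$. Hence the risk of the test is at most $(1+O(e^{-\gamma n}))W_n$, which completes the proof of Theorem~\ref{th:main}.

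\section{Example}
\label{sec:example}

Consider $M$ equally likely amplitude levels in contaminated Gaussian noise:
\[
 p_i'(x)=(1-\varepsilon)\varphi(x-i),\qquad p_i''=\infty,\qquad\lambda_i=1/M,
\]
where $\varphi$ is the standard normal density and $0<\varepsilon\leq1/4$. Since $\int\max\{p_i',p_j'\}>1$, the bands are disjoint and \eqref{eq:A} holds. The fixed-point pairs are Huber's, $q_{ij}=\max\{p_i',a_{|i-j|}p_j'\}$ with $0<a_{|i-j|}<1$. They are not censored, and $Q_{i,i-1}\ne Q_{i,i+1}$. For $M\geq3$, there is thus no least favorable tuple.

Let $\alpha_n=L_n^{12}(\frac12,\frac12)$ be the minimax error probability for two adjacent levels. We claim that
\begin{equation}\label{eq:pam}
 \lim_{n\to\infty}\frac{R_n}{\alpha_n}=\begin{cases}1,&M\text{ even},\\ \sqrt{1-M^{-2}},&M\text{ odd}.\end{cases}
\end{equation}
For comparison, the corresponding ratio without contamination is the familiar $2(1-1/M)$.

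Two bands at distance $k\geq2$ are mapped into $\cP_1$ and $\cP_2$ by shifting the observation, dividing it by $k$ and adding Gaussian noise of variance $1-k^{-2}$. This kernel is positive, so by the Cauchy--Schwarz inequality it strictly increases the affinity $\int\sqrt{q_{ij}q_{ji}}$. By \eqref{eq:repr}, the resulting affinity is at most that of $(Q_{12},Q_{21})$. The $n$th power of the affinity bounds $L_n^{ij}(1,1)$, and it gives the exact exponent by symmetry and \eqref{eq:chernoff}. Only adjacent levels therefore matter in \eqref{eq:W}.

For adjacent levels, the log-likelihood ratio is bounded and nonlattice. The Bahadur--Rao theorem \cite{BR60} gives $L_n^{12}(a,b)/L_n^{12}(1,1)\to\sqrt{ab}$, and monotonicity makes the convergence uniform on $[0,1]^2$. Theorem~\ref{th:main} now yields
\[
 \lim_{n\to\infty}\frac{R_n}{\alpha_n}=\frac2M\max\bigg\{\sum_{i=1}^{M-1}\sqrt{w_i^+w_{i+1}^-}\ :\ w_i^\pm\geq0,\ w_i^-+w_i^+\leq1\bigg\}.
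\]
Separating odd and even levels, the Cauchy--Schwarz inequality bounds the maximum by $\sqrt{\lceil M/2\rceil\lfloor M/2\rfloor}$. For even $M$, equality is attained by pairing the levels. For $M=2k+1$, label the successive adjacent pairs $k,1,k-1,2,\ldots,1,k$. Giving each pair its label divided by $k$ at the odd level, and divided by $k+1$ at the even level, attains equality. This proves \eqref{eq:pam}.

Mixing is essential here. For $M=3$, any distribution under $\mathcal H_2$ has its profile in $F_{21}$ or $F_{23}$. By Lemma~\ref{lm:pair} and \eqref{eq:bonf}, a single triple, even one depending on $n$, has Bayes risk at most $(2/3+o(1))\alpha_n$. This falls short of \eqref{eq:pam} by a factor $\sqrt2$.

\appendices

\section{Remainder of the Proof of Theorem~\ref{th:exact}}
\label{ap:exact}

\emph{Existence.} The three cases below correspond to the forms of Kassam's solution \cite{Kassam81}. With $a_1=c_{12}/(1-c_{12})$ and $a_2=c_{21}/(1-c_{21})$, the equations \eqref{eq:fp} are equivalent to
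\[
 q_1=[a_1q_2]_1,\qquad q_2=[a_2q_1]_2.
\]
Here $[\infty g]_i$ stands for any density in $\cP_i$ that equals $p_i''$ on $\{g>0\}$. For finite $a_1,a_2$, the first alternative in \eqref{eq:side} reads $a_1a_2\leq1$.

By $\sigma$-finiteness, between an integrable function and a larger measurable one there is a function with any prescribed intermediate finite integral. Suppose that $\int[a^0g]_i\leq1$, where $a^0>0$ or $g$ is integrable. Then $\int[ag]_i$ is finite and continuous for finite $a\geq a^0$. Hence $[ag]_i$ is a probability density for some $a\in[a^0,\infty]$. If $\int p_1'=1$, we can thus take $q_1=p_1'$, $a_1=0$ and $q_2=[a_2q_1]_2$. By symmetry, we may assume that $\int p_1'<1$ and $\int p_2'<1$.

For $b>0$, put
\[
 q_1^-=[p_2'/b]_1,\qquad q_2^-=[bp_1']_2,\qquad q_1^+=[p_2''/b]_1,\qquad q_2^+=[bp_1'']_2.
\]
Where the intervals $[bp_1',bp_1'']$ and $[p_2',p_2'']$ meet, $bq_1^\pm=q_2^\pm$ are the endpoints of their intersection. Elsewhere, $bq_1^-=bq_1^+$ and $q_2^-=q_2^+$ are their closest points. Consequently, $q_2^+-q_2^-=b(q_1^+-q_1^-)$ and
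\[
 \Big(\int q_2^--1\Big)-b\Big(\int q_1^--1\Big)=\int(p_2'-bp_1'')_+-\int(bp_1'-p_2'')_+-1+b.
\]
The right side is continuous in $b$, negative for small $b$ and positive for large $b$. Fix a root. Then $\int q_2^\pm-1=b(\int q_1^\pm-1)$ for both signs.

\emph{Case 1:} $\int q_1^->1$. Choose $a_1\leq1/b$ and $a_2\leq b$ such that $q_1=[a_1p_2']_1$ and $q_2=[a_2p_1']_2$ integrate to one. Where $q_2>p_2'$, we have $a_1q_2\leq a_1a_2p_1'\leq p_1'$. Hence $[a_1q_2]_1=[a_1p_2']_1=q_1$ everywhere. The second equation is symmetric, and $a_1a_2\leq1$.

\emph{Case 2:} $\int q_1^-\leq1\leq\int q_1^+$. Choose a probability density $q_1$ between $q_1^-$ and $q_1^+$, and put $q_2=q_2^-+b(q_1-q_1^-)$. Then $\int q_2=1$, and the description above shows that the equations hold with $a_1=1/b$ and $a_2=b$.

\emph{Case 3:} $\int q_1^+<1$. Choose $a_1\geq1/b$ and $a_2\geq b$ such that $q_1=[a_1p_2'']_1$ and $q_2=[a_2p_1'']_2$ are probability densities. The second alternative in \eqref{eq:side} holds. The first equation is immediate if $a_1=\infty$. Otherwise, $a_1q_2\geq p_1''$ wherever $q_2<p_2''$, so that $[a_1q_2]_1=[a_1p_2'']_1=q_1$. The second equation is symmetric.

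\emph{Integral representations.} With $\ell(y)=\int\min\{yp_1,p_2\}$ and $0<s<1$, Fubini's theorem gives
\begin{equation}\label{eq:repr}
 H(P_1,P_2)=2\int_0^\infty\frac{\ell(y)}{(1+y)^3}\,dy,\qquad
 Z_s(P_1,P_2):=\int p_1^{1-s}p_2^s=s(1-s)\int_0^\infty\ell(y)y^{s-2}\,dy.
\end{equation}
A fixed-point pair $(Q_1,Q_2)$ maximizes $\ell(y)$ for all $y$, since (c) implies (b). It thus maximizes $H$ and $Z_s$, and minimizes $\KL{P_1}{P_2}=-\lim_{s\downarrow0}s^{-1}\log Z_s$. Moreover, $(1+y)^{-3}\leq y^{s-2}$ and $Z_s\leq1$ give
\begin{equation}\label{eq:gap}
 0\leq H(Q_1,Q_2)-H(P_1,P_2)\leq\frac2{s(1-s)}\log\frac{Z_s(Q_1,Q_2)}{Z_s(P_1,P_2)}.
\end{equation}

\emph{(b) implies (c).} Let all weights but two, say $\lambda_1$ and $\lambda_2$, tend to zero. Then $(Q_1,Q_2)$ maximizes every $\ell(y)$, and hence $H$. Put $O=\{q_1+q_2=0\}$ and $t_{12}=1-t_{21}=q_1/(q_1+q_2)$ on $O^c$. For feasible directions $d_i=p_i-q_i$, the one-sided derivative of $H$ is, by dominated convergence,
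\begin{equation}\label{eq:der}
 \int_{O^c}(t_{21}^2d_1+t_{12}^2d_2)+\int_O\frac{d_1d_2}{d_1+d_2}\leq0.
\end{equation}
Let $c_{12}$ be the essential supremum of $t_{12}$ on $\{q_1>p_1'\}$, or zero if this set is null. Then $t_{12}\geq c_{12}$ on $\{q_1<p_1''\}\setminus O$. Otherwise, mass of $q_1$ could be moved from larger to smaller values of $t_{12}$, contradicting \eqref{eq:der}. This proves the first equation in \eqref{eq:fp} off $O$, and on $O$ it is trivial. Define $c_{21}$ symmetrically.

Suppose that \eqref{eq:side} fails, and put $\sigma=c_{12}+c_{21}>1$. Add $c_{12}g$ to $q_1$ and $c_{21}g$ to $q_2$, where $0\leq g\leq\min\{p_1'',p_2''\}$ is supported on $O$ and has small positive integral. Remove the same masses where $t_{12}$ and $t_{21}$ are close to $c_{12}$ and $c_{21}$, respectively. The left side of \eqref{eq:der}, divided by $\int g$, is then arbitrarily close to
\[
 c_{12}c_{21}/\sigma-c_{12}(1-c_{12})^2-c_{21}(1-c_{21})^2.
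\]
This is positive, because $1-c_{12}<c_{21}/\sigma$ and $1-c_{21}<c_{12}/\sigma$, a contradiction. \hfill$\square$

\section{Proof of Lemma~\ref{lm:stab}}
\label{ap:stab}

Let $(i,j)=(1,2)$, $d_1=p_1-q_{12}$ and $d_2=p_2-q_{21}$. We have $t_{21}q_{12}=t_{12}q_{21}$ and
\[
 \frac{p_1p_2}{p_1+p_2}=t_{21}^2p_1+t_{12}^2p_2-\frac{(t_{21}p_1-t_{12}p_2)^2}{p_1+p_2}.
\]
Using $\int d_1=\int d_2=0$, the signs given by \eqref{eq:sign}, and the Cauchy--Schwarz inequality, we obtain
\begin{multline*}
 H(Q_{12},Q_{21})-H(P_1,P_2)\geq\int|t_{21}^2-(1-c_{12})^2|\,|d_1|+\int|t_{12}^2-(1-c_{21})^2|\,|d_2|\\
 +\frac12\Big(\int|t_{21}d_1-t_{12}d_2|\Big)^2.
\end{multline*}
Suppose that the left side tends to zero. Then so do all three integrals.

In the censored case, the third integral gives $\int_{S_{12}}|p_2-\kappa_{12}p_1|\to0$. Off $S_{12}$, we have $d_1d_2\leq0$ by \eqref{eq:sign}, so it also gives $\int_{S_{12}^c}t_{21}|d_1|\to0$. Since $(1-c_{12})^2\leq|t_{21}^2-(1-c_{12})^2|+t_{21}$, it follows that $\int_{S_{12}^c}|d_1|\to0$. The same holds for $d_2$.

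In the uncensored case, every subsequence has a further subsequence on which the three integrands tend to zero almost everywhere. By \eqref{eq:A}, $q_{12}$ and $q_{21}$ are positive on the same set. At each point of this set, $0<t_{12}<1$, and $t_{12}\ne c_{12}$ or $t_{21}\ne c_{21}$. Thus one of $d_1,d_2$ tends to zero there, and by the third integrand so does the other. Dominated convergence gives $\int|d_1|=2\int(q_{12}-p_1)_+\to0$, and likewise for $d_2$.

This proves the second assertion. Since fixed-point pairs maximize $H$, they have $\Delta=0$. Conversely, let $\Delta=0$. Off $S_{12}$, the pair agrees with $(q_{12},q_{21})$. On $S_{12}$, we have $p_1=c_{12}(p_1+p_2)$ and $p_2=c_{21}(p_1+p_2)$. Hence \eqref{eq:fp} and \eqref{eq:side} hold with the same constants. \hfill$\square$

\section{Proof of Lemma~\ref{lm:finite}}
\label{ap:finite}

Regard the sets $\Gamma_{ij}$ as the edges of a graph $\Gamma$ on the disjoint union of the $K_i$. Its degrees are at most $M-1$.

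\emph{Step 1: For any $\cA$, the components of $\Gamma$ have at most $N=N(M)$ vertices.} Put $l_1=2$ and $l_d=l_{d-1}+d^{l_{d-1}}$. We claim that a word of length $l_d$ with at most $d$ different letters has positions $a<b$ at which the same block starts, such that this block contains every letter found in positions $a,\ldots,b-1$. This is clear for $d=1$. If some block of length $l_{d-1}$ has fewer than $d$ letters, use induction. Otherwise, all $d^{l_{d-1}}+1$ blocks of this length contain all letters, and two of them coincide.

A walk in $\Gamma$ spells a word, with the letter $(i,j)$ for a step from $K_i$ to $K_j$. Suppose that it has $l_{M(M-1)}$ steps, and let $\xi_a,\xi_b$ be the vertices at which the two equal blocks start. They lie in the same $K_i$. If a cell $A$ lies outside $S_{kl}$ for some letter $(k,l)$ of the block, take the first such letter. By \eqref{eq:Gamma}, both $\xi_a(A)$ and $\xi_b(A)$ equal $Q_{kl}(A)$ divided by the product of the factors $\kappa$ of the preceding letters of the block.

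Every other cell lies in $S_{kl}$ for all steps between $\xi_a$ and $\xi_b$. On these cells, $\xi_b$ is therefore a fixed multiple of $\xi_a$. Both vectors sum to one, so $\xi_a=\xi_b$. Hence simple paths have bounded length, which proves Step~1.

\emph{Step 2: Components lift to distributions.} Let $\mathcal G$ consist of the functions $p_i'$, $p_i''$ and $q_{ij}$, multiplied by all products of at most $N$ of the constants $\kappa_{kl}$. Note that $\kappa_{lk}=1/\kappa_{kl}$. Let $\cA$ be generated by the sets $S_{ij}$ and $\{f<g\}$ with $f,g\in\mathcal G$, discarding null cells. Then distinct $Q_{ij}$ have distinct profiles. On each cell $A$, the family $\mathcal G$ is totally ordered. Moreover, if $f,g\in\mathcal G$, $f$ is integrable and $\int_Af\leq\int_Ag$, then $f\leq g$ on $A$.

Consider a component with vertices $\xi_v\in K_{i(v)}$. We construct $P_v\in\cP_{i(v)}$ with profile $\xi_v$, one cell $A$ at a time. Delete the edges of all types $(i,j)$ with $A\not\subset S_{ij}$. In each remaining connected piece, choose a root $o$ and a spanning tree. Multiplying the constants along the tree gives numbers $\kappa_v$ with $\xi_v(A)=\kappa_v\xi_o(A)$. We seek $g$ on $A$ such that $\int_Ag=\xi_o(A)$ and, for all $v$ in the piece,
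\[
 p_{i(v)}'/\kappa_v\leq g\leq p_{i(v)}''/\kappa_v,\qquad
 g=q_{i(v)j}/\kappa_v\ \text{ if an edge from $v$ to $K_j$ was deleted}.
\]
Treat each equality as a lower and an upper bound. All bounds belong to $\mathcal G$. By the definition of $K_i$ and by \eqref{eq:Gamma}, the lower bounds have integrals at most $\xi_o(A)$ over $A$, and the upper bounds have integrals at least $\xi_o(A)$. Thus the largest lower bound lies below the smallest upper bound, and a suitable $g$ exists between them.

Put $p_v=\kappa_vg$ on $A$. Consider any edge $vv'$ of the piece, of type $(i,j)$. If $\xi_o(A)>0$, then \eqref{eq:Gamma} forces $\kappa_{v'}=\kappa_{ij}\kappa_v$, and otherwise $g=0$. In both cases, $p_{v'}=\kappa_{ij}p_v$ on $A$. Once all cells have been treated, every edge of the component has $\Delta=0$. By Lemma~\ref{lm:stab}, it gives a fixed-point pair.

\emph{Step 3: Finitely many lifts suffice.} Number the vertices of each component, ordering them first by $i(v)$ and then lexicographically. The number of resulting numbered graphs with vertex labels $i(v)$ is bounded in terms of $M$. For each one that occurs and has an edge, fix the lift of one representative. Let $h_i$ send a vertex to the distribution with the same number in this lift, and send isolated vertices to a fixed $Q_{ij}$. The level sets of $h_i$ are defined by finitely many linear inequalities and quantifiers, so they are semialgebraic and hence Borel. Take $V_i=h_i(K_i)\cup\{Q_{ij}:j\ne i\}$. \hfill$\square$

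\section{Proofs of Lemmas~\ref{lm:pair} and~\ref{lm:triple}}
\label{ap:overlap}

We first record three standard tools in the form needed here.

Let $\psi(s)=\psi_{ij}(s)=\log Z_s(Q_{ij},Q_{ji})$. By \eqref{eq:A}, $\psi$ is convex and continuously differentiable on $[0,1]$, with $\psi(0)=\psi(1)=0$, $\psi'(0)=-D_{ij}$ and $\psi'(1)=D_{ji}$. If $n^{-1}\log a\to\theta$ and $n^{-1}\log b\to\tilde\theta$ with finite limits, then
\begin{equation}\label{eq:chernoff}
 \liminf\frac1n\log L_n^{ij}(a,b)\geq\min_{0\leq s\leq1}\{(1-s)\theta+s\tilde\theta+\psi(s)\}.
\end{equation}
To see this, take a minimizer $s$ and draw the observations from the density proportional to $q_{ij}^{1-s}q_{ji}^s$. With $\Lambda=\log(q_{ji}\on/q_{ij}\on)$,
\[
 L_n^{ij}(a,b)=e^{n\psi(s)}E\min\{ae^{-s\Lambda},be^{(1-s)\Lambda}\}.
\]
Now $\Lambda/n\to\psi'(s)$ in probability, and $d=\tilde\theta-\theta+\psi'(s)$ satisfies $sd\leq0\leq(1-s)d$. This gives \eqref{eq:chernoff}.

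Next, let $0<s<1$, and let $T_s(P_i,P_j)$ have density proportional to $p_i^{1-s}p_j^s$. Whenever the left side is finite,
\begin{equation}\label{eq:tilt}
 (1-s)\KL T{P_i}+s\KL T{P_j}=\KL T{T_s(P_i,P_j)}-\log Z_s(P_i,P_j).
\end{equation}

The third tool adapts an argument of Csisz\'ar \cite{Csiszar84}. Let $m_k$ be mixtures of masses at most $\lambda_k$, and suppose that $J=\int\min_km_k>0$. Then there are a distribution $T$ on $\Omega$ and convex combinations $P_k$ of the averaged factors of the components of $m_k$ such that
\begin{equation}\label{eq:info}
 n\KL T{P_k}\leq\log(\lambda_k/J)\qquad\text{for all }k.
\end{equation}
Indeed, let $T$ be the average one-dimensional marginal of the density $g=\min_km_k/J$. Write $m_k=\lambda_k\sum_l\pi_lf_l$ with product densities $f_l$ and $\sum_l\pi_l\leq1$. Decompose $g=\sum_l\beta_lg_l$, where $\beta_lg_l=g\lambda_k\pi_lf_l/m_k$ and $\int g_l=1$. Since $g/m_k\leq1/J$, Jensen's inequality gives
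\[
 \sum_l\beta_l\KL{g_l}{f_l}\leq\sum_l\beta_l\log\frac{\lambda_k\pi_l}{J\beta_l}\leq\log\frac{\lambda_k}J.
\]
The divergence from a product is at least the sum of the marginal divergences. Joint convexity of $D$ now yields \eqref{eq:info}.

\subsection*{Proof of Lemma~\ref{lm:pair}}

Cover $C$ and $\tilde C$ by finitely many compact convex sets, so small that their products still miss $\Gamma_{ij}$. By \eqref{eq:cover}, we may assume that $C$ and $\tilde C$ are convex. If the lemma fails, then along a subsequence there are admissible mixtures with overlap $J\geq e^{-o(n)}L_n^{ij}(\lambda_i,\lambda_j)$.

Choose $s_*\in[0,1]$ with $\psi'(s_*)=-\tau$. By \eqref{eq:chernoff}, $n^{-1}\log(J/\lambda_i)\geq s_*\tau+\psi(s_*)-o(1)$. Let $P_i,P_j$ be given by \eqref{eq:info}. They depend on $n$ and have profiles in $C,\tilde C$. For each fixed $s\in(0,1)$, \eqref{eq:tilt} gives
\[
 \log Z_s(P_i,P_j)\geq\psi(s_*)+(s-s_*)\psi'(s_*)-o(1).
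\]
By \eqref{eq:gap},
\[
 \limsup\big(H(Q_{ij},Q_{ji})-H(P_i,P_j)\big)\leq2\,\frac{\psi(s)-\psi(s_*)-(s-s_*)\psi'(s_*)}{s(1-s)}.
\]
The right side tends to zero as $s\to s_*$, also when $s_*\in\{0,1\}$. Lemma~\ref{lm:stab} gives $\Delta(P_i,P_j)\to0$. Any limit point of the profiles then lies in both $\Gamma_{ij}$ and $C\times\tilde C$, a contradiction. \hfill$\square$

\subsection*{Proof of Lemma~\ref{lm:triple}}

Let the indices be $1,2,3$, and put $Y_k=\lambda_kp_k\on$ and $J=\int\min_kY_k$. Allow $\lambda$ to depend on $n$, and scale it so that $\rho_n=1$. Suppose that $J\geq e^{-o(n)}$ along a subsequence. Since $J\leq\lambda_k$, we may assume that $n^{-1}\log\lambda_k\to\theta_k\in[0,\infty]$. By \eqref{eq:info}, there are distributions $T^{(n)}$ with
\[
 \limsup\KL{T^{(n)}}{P_k}\leq\theta_k,\qquad k=1,2,3.
\]
If $\theta_k=0$, then $T^{(n)}\to P_k$ in total variation. The $P_k$ are distinct, so at most one $\theta_k$ vanishes.

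Suppose that $\theta_i,\theta_j>0$. Then both are finite. Indeed, if $\theta_j=\infty$, we could decrease the two weights to $e^{n\theta}$ and $e^{n(\theta+D_{ij})}$ with $0<\theta<\theta_i$, and \eqref{eq:chernoff} would contradict $L_n^{ij}\leq1$. By \eqref{eq:chernoff} again, $(1-s)\theta_i+s\theta_j+\psi_{ij}(s)\leq0$ for some $s$, necessarily in $(0,1)$. Hence \eqref{eq:tilt} gives
\[
 \limsup\KL{T^{(n)}}{T_s(P_i,P_j)}\leq\log Z_s(P_i,P_j)-\psi_{ij}(s)\leq0.
\]
Thus $T^{(n)}$ converges to $T=T_s(P_i,P_j)$, and $(P_i,P_j)$ maximizes $Z_s$. By \eqref{eq:gap} and Lemma~\ref{lm:stab}, $\Delta(P_i,P_j)=0$. In particular, $P_i$, $P_j$ and $T$ are mutually absolutely continuous.

\emph{Case 1:} All $\theta_k$ are positive. The limit $T$ is the same for all three pairs. Consider $g_k=\log(dP_k/dT)$ modulo constants. For every pair, $g_i\ne g_j$ and $(1-s)g_i+sg_j=0$ for some $s\in(0,1)$. We obtain three nonzero vectors, each a negative multiple of both others, which is impossible. If the weights were fixed before scaling, all $\theta_k$ are equal and only this case can occur. This proves the exponential assertion.

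\emph{Case 2:} $\theta_3=0$, say. Then $P_3=T_s(P_1,P_2)$ with $0<s<1$. With $\Lambda=\log(Y_2/Y_1)$, there is a constant $b_n>0$ such that
\[
 Y_1=b_ne^{-s\Lambda}p_3\on,\qquad Y_2=b_ne^{(1-s)\Lambda}p_3\on.
\]
By \eqref{eq:binary}, all pairwise overlaps of the $Y_k$ are at most one. Since $\max\{Y_1,Y_2\}\geq b_np_3\on$, it follows that $\min\{\lambda_3,b_n\}\leq2$. Put $G=b_n\min\{e^{-s\Lambda},e^{(1-s)\Lambda}\}\leq b_n$. Under $P_3\on$,
\[
 E\,G\leq1,\qquad J=E\min\{\lambda_3,G\}\leq E\min\{2,G\}.
\]
Fix $y>1$. The event $G>y$ has probability at most $1/y$. The event $1/y\leq G\leq y$ confines $\Lambda$ to two intervals whose lengths are bounded in terms of $y$ and $s$. Up to a constant, $\Lambda$ is a sum of $n$ nondegenerate i.i.d.\ variables. By the Kolmogorov--Rogozin inequality \cite[Ch.~2]{Petrov95}, the probability that such a sum lies in an interval of fixed length tends to zero, uniformly in the position of the interval. Therefore $\limsup J\leq3/y$, and so $J\to0$.

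Hence $J$ cannot stay bounded away from zero along any sequence of weights, which is the uniform assertion. \hfill$\square$

\section{Proof of Theorem~\ref{th:no}}
\label{ap:no}

Let $G_k$ be the Poisson distribution with mean $k$, and take
\[
 \cP_1=\{G_1\},\qquad\cP_2=\{P:p\geq g_2/2\},\qquad\cP_3=\{G_3\}.
\]
These bands are disjoint, since $g_1/g_2$ vanishes at infinity and $g_3(0)<g_2(0)/2$. They satisfy \eqref{eq:A}. Choose $c>0$ such that $q=\max\{g_2/2,cg_1\}$ sums to one, and let $A=\{q>g_2/2\}$. Every $P\in\cP_2$ satisfies $P(A)\leq Q(A)$, and $p\geq q$ off $A$.

Fix $n$. For $y>0$, put
\[
 f=(yg_3\on-q\on)_+,\qquad F=\sum_xf(x),\qquad\lambda=\big(c^n,\ 1+(2n)^nF,\ y\big).
\]
Since $g_3/q$ is unbounded, $F>0$. For $x\in\Omega^n$, let $P_x\in\cP_2$ be the average of $G_2$ and the empirical distribution of $x$. Then $p_x\on(x)\geq(2n)^{-n}$. The countable mixture
\[
 q\on+(2n)^n\sum_xf(x)p_x\on
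\]
has mass $\lambda_2$ and dominates $q\on+f\geq\max\{\lambda_1g_1\on,\lambda_3g_3\on\}$. Its Bayes risk is $\lambda_1+\lambda_3$, which is also the risk of always deciding for $\mathcal H_2$. Hence $R_n^{\rm iid}(\lambda)=\lambda_1+\lambda_3$.

Suppose that $R_n^V(\lambda)=\lambda_1+\lambda_3$ as well. For finite $V$, the supremum in \eqref{eq:minimax} is attained. Thus some $m=\sum_{P\in V_2}w_Pp\on$ of mass $\lambda_2$ dominates both $c^ng_1\on$ and $yg_3\on$. In particular, $m\geq q\on$ on $A^n$.

This inequality extends to all of $\Omega^n$. Given $x$, let $I=\{k:x_k\in A\}$. Sum the inequality on $A^n$ over the coordinates outside $I$ and use $P(A)\leq Q(A)$ to obtain
\[
 \sum_Pw_P\prod_{k\in I}p(x_k)\geq\prod_{k\in I}q(x_k).
\]
Since $p(x_k)\geq q(x_k)$ for $k\notin I$, we get $m(x)\geq q\on(x)$. Consequently,
\[
 m-q\on\geq f,\qquad\|m-q\on\|_1=(2n)^nF.
\]

The functions $q\on$ and $p\on$, $P\in V_2$, span a finite-dimensional space that does not depend on $y$. There is thus a summable function $b$ with $|h|\leq\|h\|_1b$ for every $h$ in this space. Hence $f\leq(2n)^nFb$. Summing over $\{f>0\}$ and dividing by $F$ gives
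\[
 1\leq(2n)^n\sum_{x:f(x)>0}b(x).
\]
As $y\downarrow0$, the set $\{f>0\}$ decreases to the empty set, so this fails for small $y$. \hfill$\square$

\end{document}
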